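\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\gpos}{G^{+}}
\newcommand{\zz}{\langle z\rangle}

\begin{document}

\title[Coarse Garside groups]{Approximate least common multiples and
the $K(\pi,1)$s of Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We weaken the lattice condition in the definition of a Garside group,
asking only that two elements at distance $r$ have a least common
multiple and a greatest common divisor up to an error $o(r/\log r)$.
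Torsion-free groups ordered in this way admit finite $K(\pi,1)$s. This
is false if errors of size $r$ are allowed. The proof rests on a
condition on triples of points, and it also extends the corresponding
theorem for Helly and coarsely Helly groups. We then show that every
torsion-free central extension of a hyperbolic group by $\Z$ is a weak
Garside group and a retract of a Garside group. It follows that Garside
groups need not be CAT(0).
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note is built around the following result.

\begin{main}
Torsion-free coarse Garside groups admit finite $K(\pi,1)$s.
\end{main}

A Garside group carries a left-invariant lattice order in which the
powers of an element $\Delta$ are cofinal and have finitely many
divisors. These powers measure distance in the group. A \emph{coarse}
Garside group has an order of the same kind that need not be a lattice.
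We ask only that two elements at distance at most $r$ have a least
common multiple and a greatest common divisor up to a factor
$\Delta^{\eta(r)}$, where $\eta(r)=o(r/\log r)$. (The precise definition
is in \S\ref{sec:orders}.) The case $\eta=0$ is the theorem of Charney,
Meier and Whittlesey \cite{cmw}. Our bound is within a logarithm of the
best possible, since the statement fails for $\eta(r)\le r$
(Example~\ref{ex:linear}). If the group has torsion, we obtain a
cocompact classifying space for proper actions.

The construction in \cite{cmw} follows Bestvina \cite{best}, and it has
been generalized in several ways. Dehornoy and Lafont found finite
resolutions for finitely generated Gaussian groups, where exact lcms are
kept but $\Delta$ is dropped \cite{dl}. Bessis treated weak Garside
groups, where exact lcms exist in a groupoid \cite{bessis}. Huang and
Osajda placed weak Garside groups among the Helly groups \cite{ho}, which
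have cocompact classifying spaces for proper actions \cite{ccgho}. For
the larger class of coarsely Helly groups (\cite{ccgho}, \cite{hhp}), a
criterion of Zaremsky \cite{zar} gives contractible Rips complexes. These
results on Helly groups start from control, with bounded error, over
arbitrarily large families of balls. We deduce the Main Theorem from
Theorem~\ref{thm:rips}, which needs control only over triples of points,
allows unbounded errors, and contains the Helly and coarsely Helly cases.

The difficulty is that errors accumulate. A ball of radius $r$ typically
has exponentially many elements, and combining them two at a time costs
about $r\,\eta(r)$. This is useless even when $\eta$ is bounded. We
replace the factor $r$ by $\log r$ (Proposition~\ref{prop:helly}). The
ingredients are borrowed: the link between majority operations and the
Helly property (\cite{bakerpixley}, \cite{bandeltpesch}), the sampling
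argument for $\varepsilon$-nets \cite{hw}, and amplification by
majorities as in boosting \cite{schapire}. The passage from there to Rips
complexes is an equivariant form of Zaremsky's criterion.

Central extensions of hyperbolic groups by $\Z$ are coarse Garside, and
for them the approximate lattice can be completed to a locally finite
one. Such a group therefore has a finite $K(\pi,1)$ if and only if it is
weak Garside, and if and only if it is a retract of a Garside group
(Corollary~\ref{cor:converse}). Haettel and Huang had shown that
$H\times\Z$ is Garside for surface groups and certain other groups $H$
given by special presentations \cite{hh2}. Our argument is modelled on
Lang's work on injective hulls of hyperbolic groups \cite{lang}. It
yields a Garside group with no nonpositively curved finite $K(\pi,1)$
(Theorem~\ref{thm:notcat}). We also answer a question from \cite{cmw} on
dimension (Example~\ref{ex:torus}).

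The particular torsion-free coarse Garside groups that we exhibit were
already known to have finite $K(\pi,1)$s. What is new in the Main Theorem
is the weakness of its hypothesis, and what is new in
\S\ref{sec:hyperbolic} is the Garside structure.

\section{Coarse Garside groups and approximate medians}\label{sec:orders}

We first isolate the part of a Garside structure that does not mention
lattices. Let $\gpos$ be a submonoid of a group $G$ with no nontrivial
units, and write $g\le h$ when $g^{-1}h\in\gpos$. This partial order is
invariant under left multiplication.

\begin{defn}[$\Delta$-orderings]
Let $\Delta\in\gpos$. The pair $(\gpos,\Delta)$ is a
\emph{$\Delta$-ordering} of $G$ if
\begin{enumerate}
\item $\Delta\gpos\Delta^{-1}=\gpos$,
\item each $g\in G$ satisfies $g\le\Delta^n$ for some $n\ge0$,
\item each interval $[1,\Delta^n]$ is finite.
\end{enumerate}
\end{defn}

We write $x+n$ for $x\Delta^n$. By (1), the map $x\mapsto x+1$ is an
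automorphism of the order. By (2) and (3),
\[
d(x,y)=\min\{n\ge0 \mid x-n\le y\le x+n\}
\]
is a left-invariant metric whose closed balls $B(x,n)=[x-n,x+n]$ are
finite.

\begin{defn}[Coarse Garside groups]
An \emph{$e$-lcm} of a set $A\subset G$ is an upper bound $m$ of $A$ such
that $m\le u+e$ for every upper bound $u$ of $A$. An \emph{$e$-gcd} is a
lower bound $m$ such that $u-e\le m$ for every lower bound $u$. Let
$\eta(r)$ be the least integer $e\ge0$ such that any two elements at
distance at most $r$ have an $e$-lcm and an $e$-gcd. The group $G$ is
\emph{coarse Garside} if it has a $\Delta$-ordering with
$\eta(r)=o(r/\log r)$.
\end{defn}

If $d(x,y)\le r$, then $x+r$ is an $r$-lcm and $x-r$ is an $r$-gcd of $x$
and $y$. Thus $\eta(r)\le r$ for every $\Delta$-ordering. A Garside
monoid gives a $\Delta$-ordering of its group of fractions with $\eta=0$.
In that case $G$ is torsion-free, since a finite subgroup would fix the
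lcm of its own elements.

\medskip

Only two properties of $d$ are used in the next section. They make sense
for any metric.

\begin{defn}[Approximate medians]\label{defn:median}
An \emph{$e$-median} of three points is a point $m$ such that
$m\in B(w,t+e)$ whenever $B(w,t)$ contains at least two of the three. A
metric \emph{has approximate medians} if
\begin{enumerate}
\item[(M1)] there is $\theta<1$ such that, for all large $r$, any two
points at distance at most $r$ lie in a common ball of radius $\theta r$;
\item[(M2)] there is a function $\varepsilon(r)=o(r/\log r)$ such that
every triple of diameter at most $r$ has an $\varepsilon(r)$-median.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:medians}
The metric $d$ on a coarse Garside group has approximate medians.
\end{prop}

\begin{proof}
Suppose $d(x,y)\le2n$, and let $m$ be an $\eta(2n)$-lcm of $x-n$ and
$y-n$. Since $x+n$ is an upper bound of these two elements,
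$x-n\le m\le x+n+\eta(2n)$. The same holds with $y$ in place of $x$. So
(M1) holds for any $\theta$ with $1/2<\theta<1$.

Now let $\{x_1,x_2,x_3\}$ have diameter at most an integer $r$, and put
$e=\eta(6r)$. Let $a_k$ be an $\eta(r)$-lcm of the two points $x_i$ with
$i\ne k$. Each $a_k$ lies in $[x_1-r,x_1+2r]$, so $a_1$ and $a_2$ have an
$\eta(3r)$-gcd $b$. It lies in $[x_1-4r,x_1+2r]$, so $b$ and $a_3$ have
an $e$-gcd $m$.

Suppose $[w-t,w+t]$ contains $x_i$ and $x_j$, and let $k$ be the third
index. Then $m\le a_k\le w+t+e$. On the other hand, each of $a_1,a_2,a_3$
lies above $x_i$ or $x_j$, hence above $w-t$. Therefore $w-t-e\le b$, and
then $w-t-2e\le m$. Thus $m$ is a $2\eta(6r)$-median.
\end{proof}

\begin{rem}\label{rem:helly}
A metric is \emph{coarsely Helly} if there is a constant $c$ such that,
for every family of balls $B(w_i,t_i)$ with $d(w_i,w_j)\le t_i+t_j$, the
balls $B(w_i,t_i+c)$ have a common point. Families of two balls give
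(M1). The balls containing two of three given points meet pairwise, which
gives (M2) with $\varepsilon=c$. A group acting metrically properly and
coboundedly on a coarsely Helly space, such as a Helly graph, inherits a
coarsely Helly metric with finite balls from an orbit. (Add $1$ to the
distance between distinct elements if the stabilizer is nontrivial.)
\end{rem}

\section{The $K(\pi,1)$ complexes}\label{sec:complexes}

Throughout this section $d$ is a left-invariant metric on a group $G$
that has finite balls and approximate medians. The \emph{Rips complex}
$P_r$ has a simplex for each nonempty subset of $G$ of diameter at most
$r$. The group acts on it with finite stabilizers and finitely many
orbits of simplices. In view of Proposition~\ref{prop:medians}, the Main
Theorem is a special case of

\begin{thm}\label{thm:rips}
For all large $r$, the fixed set in $P_r$ of every finite subgroup of $G$
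is contractible. Thus $P_r$ is a cocompact classifying space for proper
actions, and if $G$ is torsion-free then $G\backslash P_r$ is a finite
$K(G,1)$.
\end{thm}

We prove this by finding good centers for the simplices of $P_{r+1}$ and
using them to push $P_{r+1}$ into $P_r$. The first step is a crude bound
on $\beta(r)=|B(1,r)|$.

\begin{lem}\label{lem:growth}
There is a constant $C$ such that $\log_2\beta(r)\le r^C$ for all
$r\ge2$.
\end{lem}

\begin{proof}
By (M1) there is $r_0$ such that
$B(1,r)\subset B(1,\theta r)\cdot B(1,\theta r)$ for $r\ge r_0$. Hence
$\beta(r)\le\beta(\theta r)^2$. After $n=O(\log r)$ iterations we reach
$\beta(r)\le\beta(r_0)^{2^n}$.
\end{proof}

\begin{prop}\label{prop:helly}
There is a function $E(R)=o(R)$ with the following property. If $R$ is
large and $\B$ is a finite family of pairwise intersecting balls
$B(w,t)$ with $t\le R$, then the balls $B(w,t+E(R))$ have a common point.
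\end{prop}

\begin{proof}
Set
\[
N=\beta(4R),\qquad k=\lfloor 3\log_2N\rfloor+1,\qquad
j=\lceil\log_{5/4}k\rceil,\qquad e=\varepsilon(8R),
\]
and $E(R)=2je$. Since $(3/4)^3<1/2$, we have $(3/4)^k<1/N$.
Lemma~\ref{lem:growth} gives $j=O(\log R)$, so $E(R)=o(R)$. Take $R$
large enough that $E(R)\le R$.

For a ball $B=B(w,t)$ write $B^i=B(w,t+ie)$. Fix the center $w_0$ of one
member of $\B$. Every member of $\B$ lies in $U=B(w_0,3R)$. Keeping only
the smallest ball with each center, we may assume that $|\B|\le N$. For
$i\le 2j$ the ball $U^i$ has at most $N$ points and diameter at most
$8R$. So for $i<2j$ any three points of $U^i$ have an $e$-median. This
median lies in $U^{i+1}$, and it lies in $B^{i+1}$ whenever two of the
points lie in $B^i$.

\smallskip
\emph{Step 1: small subfamilies.} We claim that if $i\le j$ and
$\B'\subset\B$ has at most $(5/4)^i$ members, then some point of $U^i$
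lies in $B^i$ for all $B\in\B'$. This is clear if $|\B'|\le2$. If
$|\B'|=n\ge3$, divide $\B'$ into three parts, each of size at least
$\lfloor n/3\rfloor$. The complement of each part has at most
$n-\lfloor n/3\rfloor\le 4n/5$ members, so by induction on $i$ it has a
suitable point in $U^{i-1}$. Each $B\in\B'$ belongs to two of these
complements, so $B^{i-1}$ contains two of the three points. Their median
proves the claim.

\smallskip
\emph{Step 2: most of the balls.} Let $\nu$ be a probability measure on
$\B$. Call $v\in U^j$ \emph{poor} if $\nu\{B\mid v\in B^j\}<3/4$. Choose
$B_1,\dots,B_k$ independently with law $\nu$. A given poor point lies in
$B_1^j\cap\dots\cap B_k^j$ with probability at most $(3/4)^k<1/N$. Hence
for some choice of the $k$ balls this intersection contains no poor
point. By Step~1 it does contain a point of $U^j$. Thus for every $\nu$
some point of $U^j$ is not poor.

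\smallskip
\emph{Step 3: all of the balls.} Apply the minimax theorem to the finite
game in which one player picks $v\in U^j$, the other picks $B\in\B$, and
the first wins if $v\in B^j$. By Step~2 there is a random point
$v_0\in U^j$ that misses each $B^j$ with probability at most $1/4$. Fix a
choice of $e$-median for each triple, and for $i<j$ let
$v_{i+1}\in U^{j+i+1}$ be the median of three independent copies of
$v_i$. Put
\[
p_i=\max_{B\in\B}\Pr\,[\,v_i\notin B^{j+i}\,].
\]
If $v_{i+1}$ misses $B^{j+i+1}$, then two of the three copies miss
$B^{j+i}$. So $p_{i+1}\le3p_i^2$, and $3p_i\le(3/4)^{2^i}$ by induction.
As $2^j\ge k$, we get $p_j<1/N$. Since $|\B|\le N$, with positive
probability $v_j$ lies in $B^{2j}$ for every $B\in\B$.
\end{proof}

\begin{lem}\label{lem:retract}
For all large $r$ there is a $G$-map $P_{r+1}\to P_r$ whose restriction
to $P_r$ is $G$-homotopic to the identity.
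\end{lem}

\begin{proof}
Put $\rho=\theta(r+1)$ and $E=E(r)$, and take $r$ so large that
$\rho+2E\le r$. For a simplex $\sigma$ of $P_{r+1}$ define
\begin{align*}
Z(\sigma)&=\{w\mid \sigma\subset B(w,\rho+E)\},\\
C(\sigma)&=\{c\in Z(\sigma)\mid d(c,w)\le r
\text{ for all } w\in Z(\sigma)\}.
\end{align*}
These sets are finite and depend equivariantly on $\sigma$. Consider the
balls $B(s,\rho)$ for $s\in\sigma$ and the balls $B(w,\rho+E)$ for
$w\in Z(\sigma)$. Two balls of the first kind meet by (M1), and a ball of
the second kind contains $\sigma$. So the family is pairwise
intersecting, and Proposition~\ref{prop:helly} produces a point of
$C(\sigma)$. Thus $C(\sigma)$ is nonempty.

If $\sigma\subset\tau$ then $C(\tau)\subset Z(\tau)\subset Z(\sigma)$.
Hence for any chain $\sigma_1\subset\dots\subset\sigma_n$ the set
$C(\sigma_1)\cup\dots\cup C(\sigma_n)$ is a simplex of $P_r$. Send the
barycenter of each $\sigma$ to the barycenter of $C(\sigma)$, and extend
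linearly over the barycentric subdivision. This defines the $G$-map.

For the homotopy, triangulate $P_r\times[0,1]$ one skeleton at a time, by
coning $(\sigma\times\{0\})\cup(\partial\sigma\times[0,1])$ to the
barycenter of $\sigma\times\{1\}$. Each simplex of this $G$-invariant
triangulation is a face of one spanned by a simplex $\sigma_0$ at level
$0$ and the barycenters of $\sigma_1\subset\dots\subset\sigma_n$ at level
$1$, where $\sigma_0\subseteq\sigma_1$. Every point of $C(\sigma_i)$ is
within $\rho+E\le r$ of every point of $\sigma_0$. So
$\sigma_0\cup C(\sigma_1)\cup\dots\cup C(\sigma_n)$ is a simplex of
$P_r$, and the two maps extend linearly to a $G$-homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rips}]
Let $r$ be large and let $Q<G$ be finite. Composing the maps of
Lemma~\ref{lem:retract} gives, for every $n$, a map of fixed sets
$P_{r+n}^Q\to P_r^Q$ whose restriction to $P_r^Q$ is homotopic to the
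identity. For large $n$ the barycenter of $Q$ lies in $P_{r+n}^Q$, so
$P_r^Q$ is nonempty.

A sphere mapped into $P_r^Q$ is supported on a finite $Q$-invariant set
of vertices. For large $n$ this set spans a simplex of $P_{r+n}$, and the
fixed set of $Q$ in that simplex is convex. So the sphere is
null-homotopic in $P_{r+n}^Q$, and therefore in $P_r^Q$. Since $P_r^Q$ is
a subcomplex of the barycentric subdivision, it is contractible by
Whitehead's theorem.
\end{proof}

\begin{quest}
Does the Main Theorem remain true if one assumes only that
$\eta(r)=o(r)$?
\end{quest}

\section{Garside structures from hyperbolic groups}\label{sec:hyperbolic}

We describe weak Garside groups by their lattices, in the manner of
Haettel and Huang \cite{hh1}. As with Garside monoids, no additive length
function is required.

\begin{defn}[Weak Garside groups]
A \emph{shift} on a lattice $L$ is an automorphism $x\mapsto x+1$ with
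$x<x+1$, such that for all $x,y\in L$ there is an $n$ with $y\le x+n$. A
group is \emph{weak Garside} if it acts freely, with finitely many
orbits, on a lattice with finite intervals, and the action commutes with
a shift.
\end{defn}

The orbits of elements and the orbits of pairs $x\le y$ are then the
objects and morphisms of a Garside category as in \cite{bessis}. A weak
Garside group $G$ is torsion-free, because a finite subgroup fixes the
join of an orbit. It is also coarse Garside with $\eta$ bounded. To see
this, identify $G$ with an orbit $Gx$, and define $\Delta$ by
$\Delta x=x+q$, where $q>0$ is chosen so that $x+q\in Gx$. Every $y\in L$
satisfies $y\le gx\le y+c$ for some $g\in G$ and a uniform $c$, so joins
and meets in $L$ give approximate lcms and gcds in $G$.

\begin{thm}\label{thm:hyperbolic}
Let $z$ be a central element of infinite order in a group $G$, and
suppose that $H=G/\zz$ is hyperbolic. Then $G$ is coarse Garside, with
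$\Delta=z$ and $\eta$ bounded. If $G$ is torsion-free, then $G$ is weak
Garside, and for some free group $F_k$ of finite rank the amalgam
$G*_{\zz}(F_k\times\zz)$ is a Garside group with Garside element $z$.
\end{thm}

We begin by ordering $G$. Neumann and Reeves proved that every class in
$H^2(H;\Z)$ is represented by a bounded cocycle \cite{nr}. So there are a
section $s:H\to G$ with $s(1)=1$ and an integer $\ell$ such that
$s(h)s(h')=s(hh')z^{\omega(h,h')}$ with $|\omega|\le\ell$. Write $(h,m)$
for $s(h)z^m$. Fix a finite symmetric generating set $S$ of $H$, with
word metric $|\cdot\,,\cdot|$, and let $\gpos$ be generated by $z$ and
the elements $(a,\ell+1)$ for $a\in S$.

Give the directed edge from $h$ to $ha$ in the Cayley graph the weight
$\ell+1+\omega(h,a)$. This lies between $1$ and $W=2\ell+1$. Let
$\lambda(h,v)$ be the least total weight of a path from $h$ to $v$, and
call a path of this weight a \emph{route}. Then
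\[
(h,m)\le(v,n)\iff m+\lambda(h,v)\le n,
\qquad\text{and}\qquad |h,v|\le\lambda(h,v)\le W|h,v|.
\]
It follows that $(\gpos,z)$ is a $\Delta$-ordering.

Subpaths of routes are routes, so routes are uniform quasigeodesics. By
the stability of quasigeodesics \cite[III.H.1.7]{bh}, there is an integer
$\delta$ such that in any triangle of routes, however directed, each
vertex on one side is within $\delta$ of a vertex on another side. Put
$\kappa=2W\delta$.

For $g=(h,m)$ define $b_g:H\to\Z$ by $b_g(v)=m+\lambda(h,v)$. Then
$g\le g'$ if and only if $b_g\le b_{g'}$. We always have
$b_g(v)\le b_g(p)+\lambda(p,v)$, with equality when $p$ lies on a route
from $h$ to $v$. If $p$ is within $\delta$ of such a route, then
\begin{equation}\label{eq:near}
b_g(v)\ge b_g(p)+\lambda(p,v)-\kappa .
\end{equation}
If $A\subset G$ is nonempty and bounded above, put
$b_A=\max_{g\in A}b_g$. The upper bounds of $A$ are the pairs $(v,n)$
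with $n\ge b_A(v)$. So $g$ is an $e$-lcm of $A$ exactly when
$b_A\le b_g\le b_A+e$.

\begin{lem}\label{lem:lcm}
There is a constant $e_0$ such that every nonempty set $A\subset G$ that
is bounded above has an $e_0$-lcm.
\end{lem}

\begin{proof}
Put $R=\kappa+1$ and $e_0=WR+\kappa$. The function $b_A$ is
integer-valued and bounded below, so it attains its minimum at a vertex
$o$. We show that $(o,b_A(o))$ is an $e_0$-lcm, that is,
\[
b_A(o)+\lambda(o,v)\le b_A(v)+e_0\qquad\text{for all } v\in H.
\]
This is clear if $|o,v|\le R$. Otherwise choose $p$ on a route from $o$
to $v$ with $|o,p|=R$, and choose $g=(h,m)\in A$ with $b_g(p)=b_A(p)$. If
$p$ were within $\delta$ of a route from $h$ to $o$, then \eqref{eq:near}
would give $b_A(o)\ge b_A(p)+R-\kappa>b_A(p)$, contrary to the choice of
$o$. So $p$ is within $\delta$ of a route from $h$ to $v$, and
\[
b_A(v)\ge b_A(p)+\lambda(p,v)-\kappa\ge
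b_A(o)+\lambda(o,v)-WR-\kappa. \qedhere
\]
\end{proof}

Let $L$ be the set of all functions $b_A$, ordered pointwise. This is the
Dedekind--MacNeille completion of $G$ without its top and bottom. It is a
lattice: the join of $b_A$ and $b_{A'}$ is $b_{A\cup A'}$, and their meet
is the maximum of all $b_g$ lying below both. The function $b_A$ and the
set of upper bounds of $A$ determine each other. So $G$ acts on $L$ by
$g\cdot b_A=b_{gA}$, and $z$ acts as the shift $b\mapsto b+1$.
Lemma~\ref{lem:lcm} says that $L$ is covered by the translates of
\[
L_0=\{b\in L\mid b\le b_1\le b+e_0\},
\qquad\text{where } b_1=\lambda(1,\cdot\,).
\]

\begin{lem}\label{lem:finite}
The set $L_0$ is finite.
\end{lem}

\begin{proof}
Put $R=e_0+\kappa+1$, and let $K$ be the ball of radius $R+\delta$ about
$1$ in $H$. Given $b\in L_0$, call $g\in G$ \emph{relevant} if $b_g\le b$
and $b_g(1)\ge-e_0$. Then $-e_0\le b_g(1)\le0$, so the restriction of
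$b_g$ to $K$ belongs to a finite set of functions that does not depend on
$b$. Let the \emph{type} of $b$ be the set of these restrictions, taken
over all relevant $g$. There are finitely many types, so it suffices to
show that $b\le b'$ whenever $b,b'\in L_0$ have the same type.

Fix $v\in H$, and choose $g$ with $b_g\le b$ and $b_g(v)=b(v)$. For any
vertex $p$ on a route from $1$ to $v$,
\begin{equation}\label{eq:lower}
b_g(p)\ge b(v)-\lambda(p,v)\ge\lambda(1,v)-e_0-\lambda(p,v)
=\lambda(1,p)-e_0 .
\end{equation}
Taking $p=1$ shows that $g$ is relevant. So some $g'=(h',m')$, relevant
for $b'$, has $b_{g'}=b_g$ on $K$.

We claim that a route from $h'$ to $v$ meets $K$. This is clear if
$v\in K$. Otherwise take $p$ on a route from $1$ to $v$ with $|1,p|=R$.
By \eqref{eq:lower}, $b_{g'}(p)=b_g(p)>\kappa$. If $p$ were within
$\delta$ of a route from $h'$ to $1$, then \eqref{eq:near} would give
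$b_{g'}(p)\le b_{g'}(1)+\kappa\le\kappa$. So $p$ is within $\delta$ of
the route from $h'$ to $v$, which proves the claim.

If $q\in K$ lies on this route, then
\[
b'(v)\ge b_{g'}(v)=b_{g'}(q)+\lambda(q,v)=b_g(q)+\lambda(q,v)
\ge b_g(v)=b(v). \qedhere
\]
\end{proof}

To get a monoid from a lattice with several orbits, we merge the orbits
at the cost of a free factor.

\begin{lem}\label{lem:oneorbit}
Suppose a group $G$ acts freely, with $k+1$ orbits, on a lattice $L$ with
finite intervals, and a central element $z\in G$ acts as a shift. Then
$G'=G*_{\zz}(F_k\times\zz)$ is a Garside group with Garside element $z$.
\end{lem}

\begin{proof}
Call an orbit of a shift a \emph{line}. Suppose first that two lattices
$L_1$ and $L_2$ with shifts are glued along a line $\{v+n\}$. In the
order they generate, elements on opposite sides are comparable exactly
when some $v+n$ lies between them. The order on each $L_i$ is unchanged.
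Joins within $L_1$ are also unchanged, since an element of $L_2$ above
$x,x'\in L_1$ lies above some $v+n\ge x\vee x'$. For $x\in L_1$ and
$y\in L_2$, let $a$ and $b$ be least with $x\le v+a$ and $y\le v+b$, and
say $b\le a$. Then $x\vee(v+b)$, computed in $L_1$, is the join of $x$
and $y$. Indeed, a common upper bound in $L_1$ lies above $x$ and $v+b$,
and one in $L_2$ lies above $v+a$. Meets are handled dually. So
$L_1\cup L_2$ is a lattice with a shift, and it contains $L_1$ and $L_2$
as sublattices.

Now let $x_0,\dots,x_k$ represent the orbits in $L$, let $t_1,\dots,t_k$
be a basis of $F_k$, and put $t_0=1$. Identify $L$ with the subset
$\Omega=Gt_0\cup\dots\cup Gt_k$ of $G'$ by $gx_i\mapsto gt_i$. The
translates $\gamma\Omega$, indexed by $G'/G$, are copies of $L$ that we
call \emph{sheets}. Their lines are the cosets of $\zz$, and the line
$y\zz$ lies in the $k+1$ sheets $yt_i^{-1}\Omega$. The incidence graph of
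lines and sheets is a tree. It is the Bass--Serre tree of
$G'/\zz=(G/\zz)*F_k$, written as a graph of groups with vertex groups
$G/\zz$ and $1$, joined by $k+1$ edges with trivial groups. Adding the
sheets one at a time along this tree, we find that the order they
generate makes $G'$ a lattice. This order is left-invariant, and
multiplication by $z$ is a shift.

Next we check that $[1,z]$ is finite. Suppose $y\in[1,z]$ lies in no
sheet containing $1$. Then a third line separates $\zz$ from $y\zz$ in
the tree, so $1\le v<y<v'\le z$ for some $v,v'$ on that line. This gives
$vz\le v'\le z$ and hence $v=1$, a contradiction. Thus $[1,z]$ is a union
of $k+1$ finite intervals.

Let $M=\{y\in G'\mid 1\le y\}$. If $y\in[1,z^n]$ with $n\ge1$, then
$y\le yz^{n-1}\wedge z^n=(y\wedge z)z^{n-1}$. By induction $y$ is a
product of $n$ elements of $[1,z]$. So $[1,z]$ generates $M$, each
element of $M$ has finitely many divisors, and $M$ is atomic. The monoid
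$M$ is cancellative because it lies in a group. Left divisibility is a
lattice order, and so is right divisibility, by inversion. The left and
right divisors of the central element $z$ agree. Hence $M$ is a Garside
monoid, and its group of fractions is $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
Lemma~\ref{lem:lcm} provides $e_0$-lcms. If $m$ is an $e_0$-lcm of the
set of common lower bounds of $x$ and $y$, then $m-e_0$ is an $e_0$-gcd
of $x$ and $y$. So $\eta\le e_0$.

By Lemma~\ref{lem:finite}, $G$ has finitely many orbits on $L$. Suppose
$b_A\le b\le b_{A'}$ and $b\in gL_0$. Fix $a\in A$ and an upper bound $u$
of $A'$. Then $a\le g\le u+e_0$, which leaves finitely many choices for
$g$. Hence the intervals of $L$ are finite. The stabilizer of $b$ acts
freely on the finite nonempty set $\{g\mid b\in gL_0\}$, so it is finite.
If $G$ is torsion-free, the action is therefore free. Thus $G$ is weak
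Garside, and Lemma~\ref{lem:oneorbit} applies.
\end{proof}

Killing $F_k$ retracts the amalgam onto $G$. For these groups, then, the
theorems of \cite{cmw} and \cite{bessis} have a converse.

\begin{cor}\label{cor:converse}
For a central extension $G$ of a hyperbolic group by $\Z$, the following
are equivalent:
\begin{enumerate}
\item $G$ admits a finite $K(\pi,1)$;
\item $G$ is torsion-free;
\item $G$ is weak Garside;
\item $G$ is a retract of a Garside group.
\end{enumerate}
Moreover, if $H$ is any torsion-free hyperbolic group, then
$(H*F_k)\times\Z$ is a Garside group for some $k$.
\end{cor}

\begin{proof}
Each of (1), (3) and (4) implies (2). Theorem~\ref{thm:hyperbolic} and
the Main Theorem show that (2) implies the others. The last statement is
the case $G=H\times\Z$.
\end{proof}

\section{Examples}\label{sec:examples}

The first three examples locate the class of coarse Garside groups. The
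fourth concerns the dimension of the complexes in \cite{cmw}.

\begin{exmp}[Linear errors]\label{ex:linear}
Let $H$ be any finitely generated group with a word metric. Order
$H\times\Z$ by setting $(h,m)\le(v,n)$ when $|h,v|\le n-m$, and let
$\Delta$ be the positive generator of $\Z$. This is a $\Delta$-ordering,
so $\eta(r)\le r$. For $H=\Z\wr\Z$ the group is torsion-free but not
finitely presented. So the Main Theorem fails for linear errors.
\end{exmp}

\begin{exmp}[Unbounded errors]
In $\Z^2$, take $\Delta=(1,1)$ and the submonoid of pairs $a,b\ge0$ with
$a\ge\sqrt b$ and $b\ge\sqrt a$. Suppose $d(x,y)\le r$, and let $m$ be
the coordinatewise maximum of $x$ and $y$. Every common upper bound of
$x$ and $y$ lies above $m$, and $m+s$ is a common upper bound for
$s=\lceil\sqrt r\,\rceil+1$. Inversion turns lcms into gcds, so
$\eta(r)\le\sqrt r+2$.

On the other hand, every common upper bound of $(n,0)$ and $(0,n)$ has
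first coordinate at least $n+\sqrt n$. Comparing with the upper bounds
$(n+k,k^2)$ as $k\to\infty$ shows that an $e$-lcm has first coordinate at
most $n+e$. So $e\ge\sqrt n$, and $\eta$ is unbounded.
\end{exmp}

\begin{exmp}[Products of hyperbolic spaces]
Let $X$ be a proper geodesic space with $\delta$-slim triangles. Order
$X\times\R$ by setting $(x,s)\le(y,t)$ when $d(x,y)\le t-s$. If two such
points are incomparable, some $p\in[x,y]$ has $s+d(x,p)=t+d(y,p)=u$. For
every $v\in X$, the point $p$ is within $\delta$ of $[x,v]$ or $[y,v]$,
so $(p,u)$ is a $2\delta$-lcm. Reversing $\R$ gives gcds.

Suppose a torsion-free group $\Gamma$ acts properly and cocompactly on a
product $X_1\times\dots\times X_n$ of such spaces, preserving the
factors. Then $\Gamma\times\Z^n$ acts freely, properly and cocompactly on
$\prod(X_i\times\R)$. An orbit inherits from the product order a
$\Delta$-ordering with $\eta$ bounded, where
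$\Delta=(1,\dots,1)\in\Z^n$.

Hughes and Valiunas found such a group $\Gamma$, acting on the product of
the hyperbolic plane and a tree, that is not biautomatic \cite{hv}. Helly
groups are biautomatic \cite{ccgho}, and so are central quotients of
biautomatic groups \cite{mosher}. Hence the coarse Garside group
$\Gamma\times\Z^2$ is not a Helly group.
\end{exmp}

\begin{exmp}[A torus knot group]\label{ex:torus}
The complex of \cite{cmw} has dimension $\|\Delta\|$, the greatest length
of $\Delta$ as a product of atoms. Question~3.7 of that paper asks
whether the Garside monoid can always be chosen so that
$\|\Delta\|=\mathrm{cd}(G)$. It cannot. The group
$G=\langle x,y\mid x^3=y^4\rangle$ is Garside \cite{dp} and has
cohomological dimension $2$. Suppose it had a Garside monoid with
$\|\Delta\|=2$.

The $2$-skeleton of the complex presents $G$ by the atoms and $\Delta$,
with relations of the form $aa'=\Delta$ for atoms $a,a'$. So there is a
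surjection $\phi:G\to\Z$ sending each atom to $1$ and $\Delta$ to $2$.
Since $G$ has abelianization $\Z$, we have $\phi(x)=\pm4$ and
$\phi(y)=\pm3$. A power of $\Delta$ is central, so $\Delta$ has finite
order in the centerless quotient $G/\langle x^3\rangle=\Z/3*\Z/4$. Hence
$\Delta$ is conjugate to a power of $x$ or of $y$. But then
$\phi(\Delta)=2$ is divisible by $4$ or by $3$.
\end{exmp}

\section{Curvature}\label{sec:curvature}

The complexes of \cite{cmw} satisfy Bestvina's weak form of nonpositive
curvature, and Haettel has shown that Garside complexes carry convex
geodesic bicombings \cite{haettel}. One might hope to strengthen the
finiteness theorem by finding a locally CAT(0) model for every Garside
group. This is impossible. The obstruction we use is the classical one
for Seifert fibered spaces, and Theorem~\ref{thm:hyperbolic} lets us
realize it in a Garside group.

\begin{thm}\label{thm:notcat}
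There is a Garside group whose Garside element is central and is a
product of two commutators. This group admits no proper cocompact action
on a CAT(0) space, and so it has no compact locally CAT(0) $K(\pi,1)$.
\end{thm}

\begin{proof}
Let
\[
G=\langle a,b,c,d,z\mid z \text{ is central},\ [a,b][c,d]=z\rangle
\]
be the fundamental group of a circle bundle of Euler number $1$ over the
closed surface of genus $2$. It is a torsion-free central extension of a
hyperbolic group by $\Z$. By Theorem~\ref{thm:hyperbolic}, some
$G'=G*_{\zz}(F_k\times\zz)$ is a Garside group with Garside element $z$.

Suppose $G'$ acts properly and cocompactly by isometries on a CAT(0)
space. Then $z$ is a hyperbolic isometry \cite[II.6.10]{bh}. The union of
its axes splits as $Y\times\R$. Every isometry commuting with $z$
preserves this splitting and acts on $\R$ by a translation
\cite[II.6.8]{bh}. As $z$ is central, we obtain a homomorphism $G'\to\R$
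that is nonzero on $z$. This contradicts $z=[a,b][c,d]$.
\end{proof}

\end{document}
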